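\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm1}{Theorem}[section]
\newtheorem{lem1}[thm1]{Lemma}
\newtheorem{cor1}[thm1]{Corollary}
\newtheorem{prop1}[thm1]{Proposition}
\theoremstyle{definition}
\newtheorem{def1}[thm1]{Definition}
\newtheorem{ex1}[thm1]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{{\bf x}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\begin{document}

\title[Minimal systems of generators of binomial ideals]
{Counting the minimal systems of generators of an arbitrary binomial ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{binomial ideal, minimal systems of generators, Markov bases, presentations of commutative monoids}
\subjclass[2020]{13F65, 20M14, 05C30}

\begin{abstract}
Let $I$ be a binomial ideal over any field. We do not assume that $I$ is graded, a lattice ideal, or free of monomials. We describe all systems of binomial generators of $I$, and we determine both the number of minimal systems and the number of systems of least cardinality. This extends the formula of Charalambous, Katsabekis and Thoma for toric ideals of pointed semigroups to all binomial ideals. We also bound the least number of binomial generators, and show that its exact value encodes the problem of completing a partial integer matrix to a unimodular one.
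\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field and $K[\x]=K[x_1,\ldots,x_m]$, $m\geq1$. A {\em binomial} is a nonzero polynomial with at most two terms, taken up to a scalar factor, and a {\em binomial ideal} is an ideal generated by binomials, see \cite{ES}. A system of binomial generators of such an ideal $I$ is {\em minimal} if no proper subset generates $I$. It is {\em minimum} if it has the least possible cardinality, denoted by $\mu(I)$. We write $\nu(I)$ for the number of minimal systems and $\nu_0(I)$ for the number of minimum systems. These numbers can differ: for $I=(1-xy)$ we have $\nu(I)=\infty$ and $\nu_0(I)=1$.

For the toric ideal of a pointed affine semigroup the two notions agree. Charalambous, Katsabekis and Thoma \cite[Theorem 2.9]{CKT} expressed $\nu(I)$ in this case as a product of weighted numbers of spanning trees, and their formula is implemented in \cite{CM}. Descriptions of the same kind are known for the minimal presentations of certain cancellative monoids without units, see \cite{RGU,BG,GO}. Charalambous, Thoma and Vladoiu \cite{CTV1} described the minimum systems of every lattice ideal and computed $\mu(I)$. They showed that a nonprincipal lattice ideal with no positive grading has infinitely many minimum systems. For an arbitrary binomial ideal, the same authors \cite{CTV2} determined the indispensable binomials and the classes of fibers in which generators must occur. The problem addressed here is which sets of generators can be chosen in such a class, and in how many ways.

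In this article we solve this problem for every binomial ideal. In Section \ref{betti} we recall from \cite{CTV2} the reduction to finitely many {\em Betti classes}. In Section \ref{systems} we attach to each class a finite family of {\em faces} and use it to characterize all systems of binomial generators. In Section \ref{least} we bound the least number of generators in a class. We do not obtain a closed formula for $\mu(I)$ in all cases, and Proposition \ref{completion} shows that its value depends on a Diophantine problem. Section \ref{number} contains the main result, Theorem \ref{main}, which gives $\nu(I)$ and $\nu_0(I)$ with no hypothesis on $I$. The formula for $\nu_0(I)$ has the factors of \cite{CKT} and two further kinds of factors, which come from infinite classes. As a special case we count the minimal and the minimum presentations of every finitely generated commutative monoid on a given set of generators.

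\section{The Betti classes of a binomial ideal}\label{betti}

The material of this section is essentially known, see \cite{DS}, \cite[Section 2]{KM} and \cite[Section 1]{CTV2}. We include the short proofs.

Let $J$ be a binomial ideal. For $u,v\in\N^m$ write $u\sim_Jv$ if $\x^u-\lambda\x^v\in J$ for some $\lambda\in K^*$. This equivalence relation is compatible with addition, and its classes are the {\em $J$-fibers}. The set $N(J)=\{u \mid \x^u\in J\}$ is empty or a $J$-fiber. Outside $N(J)$ the scalar $\lambda$ is determined by $u$ and $v$. We identify terms of polynomials with their exponents. If $\G$ is a set of binomials, a {\em $\G$-move} is a pair $\{u+w,v+w\}$ with $\x^u-\lambda\x^v\in\G$, $\lambda\neq0$ and $w\in\N^m$.

\begin{lem1}\label{moves}
Let $\G$ be a system of binomial generators of $J$. Every $J$-fiber other than $N(J)$ is connected by $\G$-moves. Choosing one monomial in each of these fibers gives a $K$-basis of $K[\x]/J$.
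\end{lem1}

\pf Consider the graph on $\N^m$ whose edges are the $\G$-moves. Each of its components lies in a fiber. The monomial multiples of the elements of $\G$ span $J$, so $J$ is the direct sum of its intersections with the spans of the components. In particular, if $\x^u-\lambda\x^v\in J$ with $\lambda\ne0$ and $u,v$ in different components, then $u,v\in N(J)$. Both statements follow. \qed

\medskip
Write $u\preceq_Jv$ if $u+w\sim_Jv$ for some $w\in\N^m$. This is Green's preorder. We call its equivalence classes the {\em $J$-classes}. They are partially ordered, and $N(J)$, if nonempty, is the greatest one. By Dickson's lemma there is no infinite descending chain of $J$-classes. For $\sigma\subset\{1,\ldots,m\}$ let $\N^\sigma$ and $\Z^\sigma$ consist of the vectors with support in $\sigma$, and let ${\bf 1}_\sigma$ be the indicator vector of $\sigma$.

\begin{lem1}\label{type}
Every $J$-class $C$ has a {\em type} $\sigma\subset\{1,\ldots,m\}$ such that, for $u\in C$ and $w\in\N^m$, we have $u+w\in C$ if and only if $w\in\N^\sigma$. There is $p\in\N^m$ with support $\sigma$ such that $u+p\sim_Ju$ for all $u\in C$. If $\sigma=\emptyset$, then $C$ is a single finite fiber. Otherwise every fiber in $C$ is infinite.
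\end{lem1}

\pf The set $\{w\mid u+w\preceq_Ju\}$ does not depend on $u\in C$. It is closed under addition and under passing to smaller vectors, so it has the form $\N^\sigma$. Choose $w$ with $u+{\bf 1}_\sigma+w\sim_Ju$ and put $p={\bf 1}_\sigma+w$. Every element of $C$ is equivalent to a translate of $u$, so $p$ works for all of $C$. If $\sigma=\emptyset$, then $C$ is one fiber and is an antichain of $\N^m$, hence finite. \qed

\medskip
From now on $I$ is a fixed binomial ideal, and we write $\sim$ for $\sim_I$. Let $P$ be an $I$-class. A {\em $P$-binomial} is a binomial of $I$ whose terms lie in $P$. If $P\neq N(I)$, there is exactly one $P$-binomial $B(u,v)$ for each pair of distinct elements $u\sim v$ of $P$. Let $I_{<P}$, respectively $I_{\leq P}$, be generated by the $P'$-binomials with $P'<P$, respectively $P'\leq P$.

\begin{def1}
A set $\R$ of $P$-binomials is a {\em $P$-system} if $I_{<P}+(\R)=I_{\leq P}$. We call $P$ a {\em Betti class} if $I_{<P}\neq I_{\leq P}$. We denote by $\mu_P$ the least cardinality of a $P$-system and by $c_P$ the number of $P$-systems of that cardinality.
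\end{def1}

\begin{prop1}\label{local}
A set $\G$ of binomials of $I$ generates $I$ if and only if, for every $I$-class $P$, the $P$-binomials in $\G$ form a $P$-system.
\end{prop1}

\pf If the condition holds, then $I_{\leq P}\subset(\G)$ for all $P$, by induction on $P$. Conversely, let $\G$ generate $I$. The condition is clear for $P=N(I)$. For $P\neq N(I)$, the terms of a $P$-binomial $B(u,v)$ are joined by $\G$-moves, and these come from elements of $\G$ in classes $P'\le P$. The ideal of those elements contains some $\x^u-\lambda\x^v$, which must be $B(u,v)$. \qed

\medskip
Thus there are finitely many Betti classes. A minimal, respectively minimum, system of generators of $I$ is an independent choice of a minimal, respectively minimum, $P$-system for each Betti class $P$. In particular
\begin{equation}\label{product}
\mu(I)=\sum_P\mu_P,\qquad \nu_0(I)=\prod_Pc_P .
\end{equation}

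\section{The systems of binomial generators of a binomial ideal}\label{systems}

Fix an $I$-class $P$ of type $\sigma$, with vector $p$ as in Lemma \ref{type}. Put $J=I_{<P}$ and write $\approx$ for $\sim_J$. Note that $P$ is a union of $J'$-classes for every binomial ideal $J'\subset I$.

\begin{def1}
A {\em face} of $P$ of {\em type} $\tau\subset\sigma$ is a nonempty union $T\subset P\setminus N(J)$ of $J$-fibers such that, for all $u\in P$ and $w\in\N^m$,
\begin{equation}\label{face}
u+w\in T\iff u\in T\ \text{ and }\ w\in\N^\tau .
\end{equation}
A {\em source} of $P$ is a $J$-class, other than $N(J)$, which is minimal among the $J$-classes contained in $P$. A set of binomials {\em cuts} $T$ if one of its elements has exactly one term in $T$.
\end{def1}

Faces are analogous to the siphons of a Petri net. By (\ref{face}) a face has the form $M+\N^\tau$, where $M$ is a set of coordinatewise minimal elements of $P$. So there are finitely many faces. A union of faces of the same type is a face, and $P$ is a face if $P\neq N(I)$.

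\begin{lem1}\label{faces}
Let $\R$ be a set of $P$-binomials and $J'=J+(\R)$.
\begin{enumerate}
\item A $J'$-class $T\neq N(J')$ which is minimal among the $J'$-classes in $P$ is a face, of the same type, and $\R$ does not cut it. In particular the sources are faces.
\item A face of type $\tau$ contains every $J$-class that it meets. It contains a source, whose type is a subset of $\tau$.
\item Suppose that $\R$ does not cut a face $T$ of type $\tau$, and let $B\in\R$. If $\x^wB$ has a term in $T$, then $w\in\N^\tau$ and both $B$ and $\x^wB$ have two terms in $T$.
\end{enumerate}
\end{lem1}

\pf (1) If $u\in P$ and $u+w\in T$, then $u\in T$ by minimality. Now (\ref{face}) follows from Lemma \ref{type}. An element of $\R$ with a term in $T$ is not a monomial, and its two terms lie in one $J'$-fiber.

(2) If $u\in P$ and $u\preceq_Jv\in T$, then $u\in T$ by (\ref{face}). This gives the first statement, and also that $T$ contains every source $S$ below $v$. Applying (\ref{face}) to $S\subset T$ compares the types.

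(3) This is immediate from (\ref{face}). \qed

\medskip
Let $T$ be a face of type $\tau$. The {\em layer} of $u\in T$ is its projection to the coordinates outside $\tau$. The set $V(T)$ of layers is finite. Put
\[E(T)=\Z^\tau\oplus\Z^{V(T)},\qquad \hat u=(u_\tau,\varepsilon_\alpha)\in E(T),\]
where $u_\tau$ is the projection of $u$ to $\Z^\tau$ and $\varepsilon_\alpha$ is the basis vector of the layer $\alpha$ of $u$. Then $\widehat{u+w}=\hat u+w$ for $w\in\N^\tau$.

\begin{def1}
Let $P\neq N(I)$. Inside $E(P)$ define
\[\Lambda=\langle\hat u-\hat v\mid u,v\in P,\ u\sim v\rangle,\qquad
\Lambda_0=\langle\hat u-\hat v\mid u,v\in P,\ u\approx v\rangle,\]
and put $Q_P=\Lambda/\Lambda_0$. For $u\sim v$ in $P$ let $\delta(u,v)\in Q_P$ be the class of $\hat u-\hat v$. For a set $\R$ of $P$-binomials let $\delta(\R)=\{\pm\delta(u,v)\mid B(u,v)\in\R\}$.
\end{def1}

\begin{lem1}\label{cancel}
Let $P\neq N(I)$. Let $J'\subset I$ be a binomial ideal such that the vectors $\hat u-\hat v$, with $u\sim_{J'}v$ in $P$, generate $\Lambda$. If $u,v\in P$ and $\hat u-\hat v\in\Lambda$, then $u+w\sim_{J'}v+w$ for some $w\in\N^\sigma$.
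\end{lem1}

\pf In $P+\Z^\sigma=\Z^\sigma\times V(P)$ identify $a$ and $b$ if $a+w\sim_{J'}b+w$ for all sufficiently large $w\in\N^\sigma$. The group $\Z^\sigma$ acts on the quotient $Y$. The preimage of an orbit has the form $\Z^\sigma\times V'$. The linear form on $E(P)$ which sums the coordinates indexed by $V'$ vanishes on the given generators of $\Lambda$. For any $a,b\in P$ there is $w\in\N^\sigma$ with $a+w\sim b$, so this form has the same value at $\hat a$ and $\hat b$. Hence $V'=V(P)$, and $Y\cong\Z^\sigma/H$ for a subgroup $H$.

The quotient map $\Z^\sigma\times V(P)\to\Z^\sigma/H$ commutes with translations, so it extends to a homomorphism $E(P)\to\Z^\sigma/H$. This homomorphism vanishes on $\Lambda$. Therefore $u$ and $v$ have the same image in $Y$. \qed

\medskip
Taking $J'=I$ and enlarging $w$ to a multiple of $p$, we obtain
\begin{equation}\label{lattice}
u\sim v\iff\hat u-\hat v\in\Lambda\qquad(u,v\in P).
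\end{equation}
The model for the next theorem is \cite[Theorem 4.1]{CTV1}. There the minimum systems of the ideal of a lattice spanned by nonnegative vectors are described by a basis condition and a condition on supports.

\begin{thm1}\label{criterion}
Let $P\neq N(I)$. A set $\R$ of $P$-binomials is a $P$-system if and only if $\delta(\R)$ generates $Q_P$ and $\R$ cuts every face other than $P$.
\end{thm1}

\pf Put $J'=J+(\R)$. Then $\R$ is a $P$-system if and only if $\sim_{J'}$ and $\sim$ agree on $P$. By Lemma \ref{moves}, the relation $\sim_{J'}$ is generated on $P$ by $\approx$ and the pairs $\{u+w,v+w\}$ with $B(u,v)\in\R$ and $w\in\N^\sigma$. So the hypothesis of Lemma \ref{cancel} holds if and only if $\delta(\R)$ generates $Q_P$.

Let $\R$ be a $P$-system. Then $\delta(\R)$ generates $Q_P$. If $\R$ does not cut a face $T$, then $T$ is a union of $J'$-fibers by Lemma \ref{faces}(3), hence a union of $I$-fibers. Given $u\in P$ and $v\in T$, there is $w$ with $u+w\sim v$. Thus $u+w\in T$ and $u\in T$. So $T=P$.

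Conversely, assume the two conditions. By Lemma \ref{faces}(1), a minimal $J'$-class in $P$ is a face that is not cut, so it equals $P$. By Lemma \ref{type} there is $p'$ with support $\sigma$ such that $u+p'\sim_{J'}u$ for all $u\in P$. Let $u\sim v$ in $P$. For large $j$, Lemma \ref{cancel} gives $u\sim_{J'}u+jp'\sim_{J'}v+jp'\sim_{J'}v$. \qed

\medskip
In the class $N(I)$ the coefficients matter. Let $\overline K$ be an algebraic closure of $K$. Call $\R$ {\em consistent} on a face $T$ if there is a homomorphism $\chi:E(T)\to\overline K^*$ with $\chi(\hat u)=\lambda\chi(\hat v)$ for every binomial $\x^u-\lambda\x^v$ in $J\cup\R$ having two terms in $T$. Since $\overline K^*$ is divisible, this means that the subgroup of $E(T)\times K^*$ generated by the pairs $(\hat u-\hat v,\lambda)$ contains no element $(0,c)$ with $c\neq1$.

\begin{thm1}\label{nilcriterion}
Let $P=N(I)$. A set $\R$ of $P$-binomials is a $P$-system if and only if it cuts every face on which it is consistent.
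\end{thm1}

\pf Put $J'=J+(\R)$. Then $\R$ is a $P$-system if and only if $N(J')=P$.

Suppose that $\R$ is consistent on $T$ and does not cut it. Define a $K$-linear map $\phi:K[\x]\to\overline K$ by $\phi(\x^u)=\chi(\hat u)$ for $u\in T$ and $\phi(\x^u)=0$ otherwise. It vanishes on the binomials of $J$, which span $J$. By Lemma \ref{faces}(3) it vanishes on the monomial multiples of the elements of $\R$. Thus $\phi(J')=0$, and $T$ is disjoint from $N(J')$.

Conversely, suppose that $N(J')\neq P$, and let $T$ be a minimal $J'$-class in $P$, of type $\tau$. Then $T\ne N(J')$, so $T$ is a face that is not cut. The span $M$ of the monomials of $T$ in $K[\x]/J'$ is a nonzero finitely generated module over $K[x_i\mid i\in\tau]$. Passing to a simple quotient, we find a nonzero $K$-linear map $\phi:M\to\overline K$ and $\xi\in\overline K^\tau$ such that $\phi(\x^wg)=\xi^w\phi(g)$ for $w\in\N^\tau$ and $g\in M$. Any two monomials of $T$ are multiples of each other in $M$. Hence $\phi(\x^u)\neq0$ for all $u\in T$, and all $\xi_i$ are nonzero. Two elements of $T$ with the same layer have their coordinatewise maximum in $T$, so $\phi(\x^u)\xi^{-u_\tau}$ depends only on the layer of $u$. Therefore $\chi(\hat u)=\phi(\x^u)$ defines a homomorphism on $E(T)$, and $\R$ is consistent on $T$. \qed

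\section{The least number of binomial generators}\label{least}

In this section $P\neq N(I)$ is an infinite Betti class, so $\sigma\neq\emptyset$. The {\em components} of $P$ are the classes of the equivalence relation on $P$ generated by $\approx$ and by translation by $\N^\sigma$. The faces of type $\sigma$ are exactly the nonempty unions of components. Elements with the same layer lie in the same component. Every $I$-fiber in $P$ meets every component, because it contains a translate of every element of $P$. Let $k$ be the number of components and put
\[L=\Lambda\cap\Z^\sigma,\qquad L_0=\Lambda_0\cap\Z^\sigma,\qquad D=L/L_0 .\]
The homomorphism $E(P)\to\Z^k$ that sends $\hat u$ to the basis vector of its component has kernel $\Z^\sigma+\Lambda_0$. It maps $\Lambda$ onto the vectors with coordinate sum zero. This gives an exact sequence
\begin{equation}\label{exact}
0\to D\to Q_P\to\Z^{k-1}\to0 .
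\end{equation}
Let $d$ be the least number of generators of the group $Q_P$. Then $D$ needs exactly $d-k+1$ generators. Put $d^+=d+1$ if $D\cong\Z$, and $d^+=d$ otherwise. A source is {\em proper} if its type is not $\sigma$. Let $s$ be the number of proper sources.

The next proof makes lattice vectors positive by adding multiples of a positive vector, as is done in \cite[Section 2]{CTV1}.

\begin{prop1}\label{construction}
There are infinitely many $P$-systems with at most $n=\max\{d^+,s\}$ elements.
\end{prop1}

\pf If $n=0$, then $Q_P=0$ and $P$ is the only face, so $P$ is not a Betti class. Thus $n\geq1$, and also $n\geq k-1$. Choose $u_1,\ldots,u_n\in P$ so that every proper source contains one of them. Choose $v_i\sim u_i$ so that the pairs $\{u_i,v_i\}$, $i<k$, form a spanning tree on the components. This can be done one pair at a time, since $v_i$ may be taken in any component. After adding $p$, we may assume that every $v_i$ lies in $P+{\bf 1}_\sigma$. By (\ref{face}) this set meets no face of type different from $\sigma$.

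Take any $\ell_i\in L\cap\N^\sigma$. By (\ref{lattice}) we have $u_i\sim v_i+\ell_i$. Let $\R$ consist of the binomials $B(u_i,v_i+\ell_i)$, where pairs with equal entries are omitted. A face of type different from $\sigma$ contains some $u_i$ by Lemma \ref{faces}(2), so $\R$ cuts it. A face $T\neq P$ of type $\sigma$ is cut by the spanning tree. By Theorem \ref{criterion} it remains to choose the $\ell_i$ so that $\delta(\R)$ generates $Q_P$.

By (\ref{exact}) we have $Q_P=F\oplus D$, where $F$ is spanned by the $\delta(v_i,u_i)$ with $i<k$. Put $\ell_i=0$ for $i<k$. For $i\geq k$ let $\gamma_i$ be the $D$-part of $\delta(v_i,u_i)$. We need the $e=n-k+1$ elements $\gamma_i+\overline\ell_i$ to generate $D$, where the bar denotes the class in $D$. Note that $D$ can be generated by $e$ elements.

Suppose that $D$ is finite. Choose suitable $\ell_k,\dots,\ell_n\in L$, and make them nonnegative by adding multiples of $|D|p$. Adding further multiples of $|D|p$ to $\ell_1$ gives infinitely many $P$-systems.

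Suppose that $D$ is infinite. Then $e\geq2$, by the definition of $d^+$. Take a surjection $\Z^e\to D$. A preimage of $\overline p$ is a multiple of a primitive vector, so $D$ has generators $g_k,\ldots,g_n$ with $\overline p\in\Z g_{k+1}$. For every $j$, the elements $g=g_k+j\overline p,\ g_{k+1},\ldots,g_n$ again generate $D$. Choose $\ell_i'\in L$ with $\gamma_i+\overline{\ell_i'}=g_i$. For large $j$ the vector $\ell_k=\ell_k'+jp$ is nonnegative, and $g=\overline q$ for some $q\in L\cap\N^\sigma$ with support $\sigma$. For $i>k$ take $\ell_i=\ell_i'+j'q$ with $j'$ large. The elements $\gamma_i+\overline\ell_i$ are then $g$ and the $g_i+j'g$, and they generate $D$. As $j$ can be arbitrarily large, we obtain infinitely many $P$-systems. \qed

\medskip
Consider the graph on the proper sources in which two sources are adjacent if they have different types and meet a common $I$-fiber. Let $\rho\leq s/2$ be the largest size of a matching in this graph.

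\begin{thm1}\label{bounds}
We have $\max\{d,s-\rho\}\leq\mu_P\leq\max\{d^+,s\}$. In particular $\mu_P=\max\{d,s\}$ if $D\not\cong\Z$ and either $\rho=0$ or $d\geq s$.
\end{thm1}

\pf The upper bound is Proposition \ref{construction}. Let $\R$ be a minimum $P$-system. By Theorem \ref{criterion}, $|\R|\geq d$. Form the multigraph on the proper sources whose edges are the elements of $\R$ with both terms in proper sources. Take a connected component with $a$ vertices, and let $T$ be the union of these sources. At least $a-1$ elements of $\R$ have a term in $T$, and no element is counted for two connected components. If there are exactly $a-1$, then $\R$ does not cut $T$. In that case the $a$ sources do not all have the same type, for otherwise $T$ would be a face different from $P$. So the connected component has an edge joining sources of different types. This happens for at most $\rho$ connected components, and therefore $|\R|\geq s-\rho$. \qed

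\medskip
The two bounds differ by a factor of at most two. Between them, the value of $\mu_P$ can depend on whether a partial integer matrix has a unimodular completion, a problem studied in \cite{Z}.

\begin{prop1}\label{completion}
Given a partially specified $r\times r$ integer matrix, one can write down binomial ideals $J\subset I$ such that $\mu(I)-\mu(J)\geq r$, with equality if and only if the matrix has an integer completion of determinant $\pm1$.
\end{prop1}

\pf Let the $i$-th row range over $a_i+\Z^{F_i}$, where $F_i\subset\{1,\ldots,r\}$, and write $a_i=a_i^+-a_i^-$ with $a_i^\pm\in\N^r$. We use variables $f,h,t,z_0$ and $x_i,y_i,z_i,z_i'$ for $1\leq i\leq r$. Let $J$ be generated by the following binomials, where $1\leq i,j\leq r$:
\begin{gather*}
z_0(1-x_jy_j),\quad z_0(1-t),\quad z_0(1-h^r),\quad z_i(1-x_jy_j)\ \ (j\in F_i),\quad z_i'(1-t),\\
tz_i-h^iz_0,\qquad hz_i'-h^{i+1}\x^{a_i^+}{\bf y}^{a_i^-}z_0 .
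\end{gather*}
Let $I$ be generated by $J$ and all $fz_0(1-x_i)$, $fz_i(1-t)$ and $fz_i'(1-h^r)$.

Both ideals are homogeneous in $f$ and in the set of $z$-variables. The monomials of degree one in $f$ and one in the $z$-variables form an $I$-class $P$. Its type consists of $h$, $t$ and all $x_j,y_j$, and $I_{<P}=J$. The two ideals agree on the monomials without $f$, so $\mu(I)-\mu(J)=\mu_P$. The class $P$ has $r$ fibers. They are distinguished by the $\Z/r\Z$-grading in which $h$ has degree $1$, both $z_i$ and $z_i'$ have degree $i$, and the other variables have degree $0$.

Here $k=1$, and $L$ is spanned by the exponents of $x_j,y_j,t,h^r$. Let $\psi:E(P)\to\Z^r$ send $x_j$ to the $j$-th unit vector, $y_j$ to its negative, the layer of $fz_i'$ to $a_i$, and the other basis vectors to $0$. It vanishes on $\Lambda_0$. Its kernel on $L$ is spanned by the exponents of $x_jy_j,t,h^r$, which lie in $L_0$. So $\psi$ identifies $Q_P$ with $\Z^r$.

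Since $fz_0\approx fth^{r-1}z_1$, there are $2r$ sources. The source $S_i$ consists of the products of $fz_i$ with monomials in $x_j,y_j$, $j\in F_i$, and the source $S_i'$ consists of the monomials $fz_i't^b$. A $P$-system cuts all of them, so $\mu_P\geq r$. By the grading, a $P$-system with $r$ elements has, for each $i$, one binomial joining $S_i'$ to $S_i$. The value of $\delta$ on such a binomial ranges over $a_i+\Z^{F_i}$.

Any such set of $r$ binomials cuts every face $T\neq P$. Indeed, a face that is not cut contains both $S_i$ and $S_i'$ for some $i$. Its type then contains $t$, so it contains $ftz_i\approx fh^iz_0$. The $J$-class of this monomial has the same type as $P$, so the face is $P$. By Theorem \ref{criterion}, $\mu_P=r$ if and only if the rows can be chosen to generate $\Z^r$. \qed

\section{The number of minimal generating sets of a binomial ideal}\label{number}

Let $P$ be a Betti class and $J=I_{<P}$. We compute $c_P$. For a finite class the argument of \cite{CKT} applies.

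\begin{prop1}\label{finite}
Let $P$ be finite, and let it consist of $n$ $J$-fibers, of cardinalities $t_1,\ldots,t_n$. Every minimal $P$-system has $n-1$ elements, and
\[c_P=t_1\cdots t_n(t_1+\cdots+t_n)^{n-2}.\]
\end{prop1}

\pf By Lemma \ref{type}, $P$ is a single fiber, of type $\emptyset$ and different from $N(I)$. By Lemma \ref{moves}, a set of $P$-binomials is a $P$-system if and only if it defines a connected graph on the $n$ $J$-fibers. It is minimal if and only if this graph is a tree. A tree with degrees $d_1,\ldots,d_n$ comes from $\prod t_i^{d_i}$ sets of binomials. By the weighted form of Cayley's formula, the sum of these products over all trees is the stated number. \qed

\begin{lem1}\label{infsource}
If $P$ has an infinite source $S$, then $c_P=\infty$.
\end{lem1}

\pf Let $\R$ be a minimum $P$-system. We claim that some $B\in\R$ has a term $\x^u$ in $S$. For $P\neq N(I)$ this follows from Theorem \ref{criterion} if $S\neq P$, and from $\R\neq\emptyset$ if $S=P$. Let $P=N(I)$. If the claim failed, then by (\ref{face}) no polynomial in $(\R)$ would have a term in $S$. By Lemma \ref{moves}, no monomial of $S$ would lie in $J+(\R)=I$, a contradiction.

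The $J$-fiber of $u$ is infinite. Replacing $\x^u$ in $B$ by terms congruent to it modulo $J$ gives infinitely many minimum $P$-systems. \qed

\begin{def1}
Suppose that $P$ is infinite and has exactly one source $S$, which is finite. Then $S$ is a single $J$-fiber. Let $u\in S$.
\begin{enumerate}
\item For $P\neq N(I)$, let $W$ be the set of all $v\sim u$ such that $\delta(u,v)$ generates $Q_P$ and $v$ lies in no face other than $P$. We call $P$ {\em cyclic} if $Q_P\cong\Z$, $L_0\cap\N^\sigma=\{0\}$ and $W\neq\emptyset$.
\item For $P=N(I)$, we call $P$ {\em principal} if $N(J)=\emptyset$ and one of the following holds: $|K|=2$, or for every nonzero $b\in\N^m$ the vectors $u,u+b,u+2b,\ldots$ lie in distinct $J$-fibers.
\end{enumerate}
These notions do not depend on the choice of $u$.
\end{def1}

\begin{prop1}\label{cyclic}
Let $P\neq N(I)$ be infinite. If $P$ is cyclic, then $W$ is finite, $\mu_P=1$ and $c_P=|S|\,|W|$. Otherwise $c_P=\infty$.
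\end{prop1}

\pf Suppose first that $P$ has exactly one source $S$, which is finite. Then $S$ is a face different from $P$, and every face contains it. By Theorem \ref{criterion}, the $P$-systems with one element are the sets $\{B(u,v)\}$ with $u\in S$ and $v\in W$. Let $P$ be cyclic. Two distinct elements of $W$ with the same layer and the same value of $\delta(u,\cdot)$ differ by an element of $L_0$, so they are incomparable in $\N^m$. Hence $W$ is a finite union of antichains, and it is finite. This proves the first statement.

Now let $P$ be arbitrary with $c_P<\infty$. We show that $P$ is cyclic. By Lemma \ref{infsource} all sources have type $\emptyset$. So they are proper, $\rho=0$, and $s\geq k$ because every component contains a source. Theorem \ref{bounds} and Proposition \ref{construction} give
\[\max\{d,s\}\leq\mu_P<\max\{d^+,s\}.\]
It follows that $D\cong\Z$ and $d=k=s=\mu_P$. In particular each component contains exactly one source.

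Let $\R$ be a minimum $P$-system. Every nonempty union of sources is a face different from $P$. So some $B_1\in\R$ cuts the union of all sources, and has a term in a source $S_1$. Some $B_2\in\R$ cuts the union of the remaining sources, and $B_2\neq B_1$. Continuing, we number $\R=\{B_1,\ldots,B_k\}$ and the sources so that $B_i$ has a term $u_i\in S_i$. Every element of $P$ lies in the $J$-fiber of a translate of some $u_j$. After changing $\R$ modulo $J$ we may therefore assume that
\[B_i=\x^{u_i}-\lambda_i\x^{u_{\pi(i)}+w_i},\qquad w_i\in\N^\sigma,\]
for a map $\pi$ of $\{1,\ldots,k\}$ to itself. The graph with edges $\{i,\pi(i)\}$ is connected, since $\R$ cuts every nonempty proper union of components.

Suppose that $k\geq2$, and let $a$ lie on a cycle of $\pi$. Going around this cycle, we see that $B_a$ is congruent modulo the other $B_i$ to $\x^{u_a}-\lambda\x^{u_a+b}$, with $\lambda\neq0$ and $b\in\N^\sigma$. If $b=0$, this polynomial is zero because $u_a\notin N(I)$, and $B_a$ is redundant. So $b\neq0$, and we replace $B_a$ by this binomial. By connectedness there is $i\neq a$ with $\pi(i)=a$. For every $j\geq0$ we can now replace $B_i$ by $\x^{u_i}-\lambda_i\lambda^j\x^{u_a+w_i+jb}$. This contradicts $c_P<\infty$.

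Thus $k=s=\mu_P=1$ and $Q_P\cong\Z$, and $W$ is finite and nonempty by the first paragraph. If $\ell\in L_0\cap\N^\sigma$, then $W+\ell\subset W$ by (\ref{face}) and (\ref{lattice}). Hence $\ell=0$ and $P$ is cyclic. \qed

\begin{prop1}\label{principal}
Let $P=N(I)$. If $P$ is principal, then $\mu_P=1$ and
\[c_P=|S|+(|K|-2)\binom{|S|}{2},\]
where $\infty\cdot0=0$. Otherwise $c_P=\infty$.
\end{prop1}

\pf By Lemma \ref{infsource} we may assume that all sources are finite. Choose one element in each, say $u_1,\ldots,u_s$. The monomials $\x^{u_i}$ form a $P$-system. Let $\mathfrak m=(x_1,\ldots,x_m)$. The ideal $J+\mathfrak mI$ is spanned by $J$ and the monomials $\x^{u+w}$ with $u\in P$ and $w\neq0$, none of which lies in a source. By Lemma \ref{moves} the $\x^{u_i}$ form a basis of $I/(J+\mathfrak mI)$. Hence $\mu_P=s$.

If $s\geq2$, we can replace $\x^{u_1}$ by any $\x^{u_1}-\x^{u_2+w}$. If $N(J)\neq\emptyset$, we can replace it by any $\x^{u_1}-\x^v$ with $v\in N(J)$. In both cases $c_P=\infty$. So assume that there is one source $S$ and that $N(J)=\emptyset$.

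A binomial that generates $I/J$ has a term $u\in S$. The generators with all their terms in $S$ are the $|S|$ monomials and, for each pair of elements of $S$, the $|K|-2$ binomials with these two terms that do not lie in $J$. It remains to show that there are no further generators if $P$ is principal, and infinitely many otherwise.

If $|K|=2$, then $J$ and all binomials with two terms vanish at $(1,\ldots,1)$, while $I$ does not. So there are no further generators. Let $|K|>2$. A further generator is congruent modulo $J$ to $\x^u(1-cy)$, where $y=\x^b$, $b\neq0$ and $c\in K^*$. This element generates $I/J$ if and only if $1-cy$ is a unit of $A=K[\x]/(J:\x^u)\cong I/J$. The algebra $A$ has a basis indexed by the $J$-fibers in $P$, and every monomial is a nonzero multiple of a basis element.

Suppose that the vectors $u+jb$ lie in distinct $J$-fibers, and that $(1-cy)g=1$ in $A$. Then
\[g-(cy)^jg=1+cy+\cdots+(cy)^{j-1}\qquad\text{for all } j\geq1.\]
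The right side involves $j$ basis elements, and the left side involves at most twice as many as $g$ does. This is impossible for large $j$. So a principal class has no further generators.

If $P$ is not principal, then for some $b\neq0$ the element $y$ of $A$ is algebraic over $K$. If $K$ is infinite, $1-cy$ is a unit for all but finitely many $c$. If $K$ is finite, some power $y^r$ with $r\geq1$ is idempotent, and $1-cy^{rj}$ is a unit for all $j\geq1$ and $c\neq0,1$. In both cases $c_P=\infty$. \qed

\begin{thm1}\label{main}
Let $I$ be any binomial ideal over any field $K$. Then
\[\nu_0(I)=\prod_{P}c_P,\]
where $P$ runs over the Betti classes of $I$ and
\[c_P=\begin{cases}
t_1\cdots t_n(t_1+\cdots+t_n)^{n-2}&\text{if $P$ is finite},\\
|S|\,|W|&\text{if $P$ is cyclic},\\
|S|+(|K|-2)\binom{|S|}{2}&\text{if $P$ is principal},\\
\infty&\text{otherwise}.
\end{cases}\]
Here $t_1,\ldots,t_n$ are the cardinalities of the $I_{<P}$-fibers in $P$. If all Betti classes are finite, then every minimal system of binomial generators is minimum and $\nu(I)=\nu_0(I)<\infty$. Otherwise $\nu(I)=\infty$.
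\end{thm1}

\pf All statements but the last follow from Proposition \ref{local}, formula (\ref{product}), and Propositions \ref{finite}, \ref{cyclic} and \ref{principal}.

Let $P$ be an infinite Betti class and $\R$ a minimal $P$-system. Take $B\in\R$ and scale it so that one of its terms is $\x^u$. The $I$-fiber of $u$ is infinite. For each $v\sim u$ which is not a term of $B$, choose $C=\x^u-\lambda\x^v\in I$ with $\lambda\neq0$. Replacing $B$ by the two binomials $C$ and $B-C$ gives a $P$-system. A minimal $P$-system inside it contains $C$ or $B-C$, because $\R\setminus\{B\}$ is not a $P$-system. So infinitely many monomials $\x^v$ occur in minimal $P$-systems. Each of these systems is finite, hence $\nu(I)=\infty$. \qed

\medskip
For the toric ideal of a pointed semigroup all classes are finite fibers, and Theorem \ref{main} reduces to \cite[Theorem 2.9]{CKT}. In general, comparing the factors with $1$ gives a criterion for uniqueness.

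\begin{cor1}\label{unique}
A binomial ideal has a unique minimum system of binomial generators if and only if each of its Betti classes has exactly two elements, or is cyclic with $|S|=|W|=1$, or is principal with $|S|=1$.
\end{cor1}

Let a commutative monoid be given as the quotient of $\N^m$ by a congruence, and let $I$ be generated by the differences $\x^u-\x^v$ of congruent monomials. By Lemma \ref{moves}, the presentations of the monoid on these $m$ generators, viewed as sets of unordered pairs of distinct vectors, are the systems of binomial generators of $I$. Thus Theorem \ref{main} counts the minimal and the minimum presentations. Corollary \ref{unique} extends the criterion of \cite{CKT,GO} for a unique presentation to monoids that may have units and need not be cancellative.

\begin{ex1}
The ideal $I=(xy-xz^2,\ xy-xw,\ tz-ty^2)$ is not a lattice ideal, and it is not homogeneous for any positive weights on the variables. Its Betti classes are $\{xy,xz^2,xw\}$ and $\{tz,ty^2\}$, and $I_{<P}=0$ for both. So $\nu(I)=\nu_0(I)=3$.
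\end{ex1}

\begin{ex1}
Give $x$ and $y$ the weights $2$ and $3$, let $n=2a+3b>0$, and put
\[I=(x^3-y^2,\ w-wx^ay^b).\]
The Betti classes are $\{x^3,y^2\}$ and $P=\{wx^iy^j\mid i,j\geq0\}$. For $P$ we have $J=(x^3-y^2)$, and the only faces are $S=\{w\}$ and $P$. The lattice $L$ consists of the vectors of weight divisible by $n$, and $L_0$ of those of weight zero. So $P$ is cyclic and
\[\nu(I)=\infty,\qquad\nu_0(I)=\big|\{(i,j)\in\N^2\mid 2i+3j=n\}\big|.\]
For the ideal $(x^3-y^2,\ w-wx,\ w-wy)$ the class $P$ has the same faces, and again $d=s=1$. Now $W=\emptyset$, because no monomial has weight $1$. Hence $\nu_0=\infty$ and $\mu_P=2$. This shows that $d^+$ cannot be replaced by $d$ in Theorem \ref{bounds}.
\end{ex1}

\begin{ex1}
Let $I=(xyz-z^2t,\ w-wzt)$. The class $P$ of $w$ consists of all monomials of degree one in $w$. Here $J=(xyz-z^2t)$ and $Q_P\cong\Z$. There are two monomials $v\sim w$ for which $\delta(w,v)$ generates $Q_P$, namely $wxy$ and $wzt$. The first lies in the face $\{wx^iy^j\mid i,j\geq0\}$, so $W=\{wzt\}$. Thus $I$ has a unique minimum system of binomial generators, although it has infinitely many minimal ones.
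\end{ex1}

\begin{ex1}
For $I=(x-y,\ xz)$ the Betti classes are $\{x,y\}$ and $N(I)$. The second is principal, with $S=\{xz,yz\}$. So $\nu_0(I)=|K|$ for a finite field $K$, and $\nu_0(I)=\infty$ for an infinite one.
\end{ex1}

\begin{thebibliography}{99}

\bibitem{BG} M. Bullejos and P. A. Garc\'{\i}a-S\'anchez, {\em Minimal presentations for monoids with the ascending chain condition on principal ideals}, Semigroup Forum 85 (2012), 185--190.

\bibitem{CKT} H. Charalambous, A. Katsabekis and A. Thoma, {\em Minimal systems of binomial generators and the indispensable complex of a toric ideal}, Proc. Amer. Math. Soc. 135 (2007), 3443--3451.

\bibitem{CTV2} H. Charalambous, A. Thoma and M. Vladoiu, {\em Binomial fibers and indispensable binomials}, J. Symbolic Comput. 74 (2016), 578--591; arXiv:1501.05142.

\bibitem{CTV1} H. Charalambous, A. Thoma and M. Vladoiu, {\em Minimal generating sets of lattice ideals}, Collect. Math. 68 (2017), 377--400; arXiv:1303.2303.

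\bibitem{CM} O. Clarke and A. Milner, {\em Computing all minimal Markov bases in Macaulay2}, arXiv:2502.19031.

\bibitem{DS} P. Diaconis and B. Sturmfels, {\em Algebraic algorithms for sampling from conditional distributions}, Ann. Statist. 26 (1998), 363--397.

\bibitem{ES} D. Eisenbud and B. Sturmfels, {\em Binomial ideals}, Duke Math. J. 84 (1996), 1--45.

\bibitem{GO} P. A. Garc\'{\i}a-S\'anchez and I. Ojeda, {\em Uniquely presented finitely generated commutative monoids}, Pacific J. Math. 248 (2010), 91--105.

\bibitem{KM} T. Kahle and E. Miller, {\em Decompositions of commutative monoid congruences and binomial ideals}, Algebra Number Theory 8 (2014), 1297--1364.

\bibitem{RGU} J. C. Rosales, P. A. Garc\'{\i}a-S\'anchez and J. M. Urbano-Blanco, {\em On presentations of commutative monoids}, Internat. J. Algebra Comput. 9 (1999), 539--553.

\bibitem{Z} X. Zhan, {\em Completion of a partial integral matrix to a unimodular matrix}, Linear Algebra Appl. 414 (2006), 373--377.

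\end{thebibliography}

\end{document}
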